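\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\usepackage{mathrsfs}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\FC}{\mathscr{FC}}
\newcommand{\E}{\mathscr E^{\mathbb K}}
\newcommand{\Gv}{\Gamma^{\mathrm{ver}}}
\newcommand{\Gh}{\Gamma^{\mathrm{hor}}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Hel}{Hel}

\begin{document}

\begin{center}{\Large \bf
A logarithmic Sobolev inequality\\[1mm] on the cone of discrete Radon measures
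}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}
{\bf Abstract}
\end{center}
\noindent Let $\K(\R^d)$ be the cone of discrete Radon measures on $\R^d$, and let $\mu$ be a Gibbs perturbation of the gamma measure by a pair potential $\phi$. For $d\ge2$, Conache, Kondratiev and Lytvynov constructed a $\mu$-symmetric diffusion on $\K(\R^d)$ from the Dirichlet form $\E$ of the natural gradient $\nabla^\K$. We prove the logarithmic Sobolev inequality
$$
\Ent_\mu(F^2)\le C\int_{\K(\R^d)}\|\nabla^\K F(\eta)\|^2_{T_\eta(\K)}\,d\mu(\eta)
$$
for every smooth nonnegative potential of finite range which is positive near the diagonal. The inequality holds in infinite volume, in every dimension, and at every temperature and density. It is produced by the interaction: for the potential $\beta\phi$, the best constant is of order $\log(1/\beta)$ as $\beta\to0$. Hence the diffusion is hypercontractive and converges to $\mu$ exponentially fast in relative entropy. The method also gives a logarithmic Sobolev inequality for the Dirichlet process on a cube of any dimension, with respect to the Wasserstein--Fisher--Rao gradient.}
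\vspace{2mm}

\section{Introduction}

Let $X=\R^d$, $d\ge1$, and let $\K(X)$ be the cone of Radon measures $\eta=\sum_is_i\delta_{x_i}$ on $X$ with masses $s_i>0$ and distinct atoms $x_i$. For $\theta>0$, the gamma measure $\nu$ is the law of $\eta$ when the points $(s_i,x_i)$ form a Poisson process with intensity
$$
d\sigma(s,x)=\theta s^{-1}e^{-s}\,ds\,dx .
$$
Under $\nu$ the atoms are dense in $X$. Given a pair potential $\phi$, a Gibbs perturbation of $\nu$ is, informally, the measure
$$
d\mu(\eta)=\frac1Z\exp\Big[-\sum_{i<j}s_is_j\phi(x_i,x_j)\Big]\,d\nu(\eta).
$$
Gibbs measures on the cone were introduced in \cite{HKPR}. We use the Hamiltonian of \cite{CKL}, in which an atom does not interact with itself.

The cone carries a gradient $\nabla^\K$ which both moves the atoms and changes their masses \cite{KLV}. This is the gradient of the Hellinger--Kantorovich geometry, see \cite{DSS1}. Its Dirichlet form is
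\begin{equation}\label{form}
\E(F,F)=\int_{\K(X)}\sum_i\Big(s_i|\nabla_{s_i}F|^2+\frac1{s_i}|\nabla_{x_i}F|^2\Big)\,d\mu .
\end{equation}
The two terms are called vertical and horizontal. Conache, Kondratiev and Lytvynov \cite{CKL} proved that $\E$ is closable and that, for $d\ge2$, it is associated with a conservative diffusion on $\K(X)$. For $\phi=0$ and a closed manifold in place of $X$, Dello Schiavo and Sodini \cite{DSS2} recently proved essential self-adjointness of the generator. These results construct and identify the dynamics. They do not say how it approaches equilibrium.

For lattice spin systems, the main tool for this question is the logarithmic Sobolev inequality
\begin{equation}\label{LSI}
\Ent_\mu(F^2)\le C\,\E(F,F).
\end{equation}
It is equivalent to hypercontractivity \cite{Gross}. For compact spins it is also equivalent, in its uniform version, to strong spatial mixing \cite{SZ}. It is usually proved by perturbing a product measure which already satisfies it.

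In the continuum this starting point is missing. The Ornstein--Uhlenbeck semigroup of a Poisson measure is not hypercontractive \cite{Surgailis}. For Poisson and Gibbs point processes one has instead spectral gaps and modified entropy inequalities for birth-and-death dynamics, the Gibbs case requiring conditions on the activity or the potential \cite{Wu,BCC,DPP,GJM}. For random measures, Stannat \cite{Stannat} showed that the Fleming--Viot form has a spectral gap but no logarithmic Sobolev inequality when there are infinitely many types. Further Poincar\'e-type inequalities for gamma and Dirichlet laws are in \cite{RW,Wang}. Logarithmic Sobolev inequalities are known for Wasserstein-type diffusions over an interval \cite{DoS,Shao}. We are not aware of an earlier inequality of the form \eqref{LSI} for an interacting system of atoms in all of $\R^d$.

The main result of the paper is that \eqref{LSI} holds for every $\theta>0$ and every smooth potential $\phi\ge0$ of finite range which is positive near the diagonal. No smallness is assumed. The sign condition costs nothing, because for the gamma measure the partition functions are infinite otherwise (Remark~\ref{sign}).

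The result cannot be obtained by perturbation, since \eqref{LSI} is false for $\phi=0$. Indeed, placing $n$ atoms of unit mass in a unit cube costs entropy of order $n\log n$, but Dirichlet energy only of order $n$. Any amount of repulsion removes this obstruction. For the potential $\beta\phi$, we show that the best constant is of order $\log(1/\beta)$ as $\beta\to0$. The motion of the atoms is also essential: the vertical part of $\E$ never satisfies \eqref{LSI}.

The proof has three parts. First, the energy is a convex function of the logarithms of the masses. The Brascamp--Lieb inequality \cite{BL} then gives a Poincar\'e inequality which improves in a repulsive external field. The improvement compensates for heavy atoms on the boundary, and we obtain spatial mixing uniformly over all boundary conditions, although the masses are unbounded. Second, we split the atoms into dyadic classes of mass and prove, for the gamma measure in a box, a logarithmic Sobolev inequality with an explicit defect. Third, the repulsion absorbs this defect. In assembling these parts we use the martingale decomposition of Lu and Yau \cite{LY}, Rothaus' lemma, and the idea of controlling a defect by a Lyapunov-type inequality \cite{CGWW}. Deducing mixing from a spectral gap is also a known strategy; see \cite{SZ} and, for point processes, \cite{GJM}.

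Section~\ref{prelim} fixes the notation and collects standard facts. The results are stated in Section~\ref{results} and proved in Section~\ref{proofs}.

\section{Preliminaries}\label{prelim}

\subsection{Differentiation on $\K(X)$}

We write $\tau(\eta)$ for the set of atoms of $\eta$, $s_x=\eta(\{x\})$, and $\la f,\eta\ra=\int f\,d\eta$. The restriction of $\eta$ to $A\subset X$ is $\eta_A$, and $\K(A)$ is the set of discrete measures carried by $A$. The integral of $F$ with respect to a probability measure $m$ is denoted by $m(F)$.

As in \cite{CKL}, the class $\FC$ of test functions consists of the functions
$$
F(\eta)=g\Big(\sum_{x\in\tau(\eta)}\psi_1(s_x,x),\dots,\sum_{x\in\tau(\eta)}\psi_N(s_x,x)\Big),
$$
where $g\in C_b^\infty(\R^N)$ and $\psi_j\in C_0^\infty((0,\infty)\times X)$. For $x\in\tau(\eta)$, let $\nabla_{s_x}F$ and $\nabla_xF$ be the derivatives in the mass and in the position of the atom $x$, the other atoms being fixed. For $A\subset X$ put
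$$
\Gv_A(F)=\sum_{x\in\tau(\eta)\cap A}s_x|\nabla_{s_x}F|^2,\qquad
\Gh_A(F)=\sum_{x\in\tau(\eta)\cap A}\frac1{s_x}|\nabla_xF|^2,
$$
and $\Gamma_A=\Gv_A+\Gh_A$. We omit the index when all atoms are included. Thus $\Gamma(F)=\|\nabla^\K F\|^2_{T_\eta(\K)}$ and $\E(F,F)=\mu(\Gamma(F))$. For each $F\in\FC$ there is a bounded set $A$ such that $F$ and $\Gamma(F)$ depend only on $\eta_A$, and $\Gamma(F)\le\mathrm{const}\cdot\eta(A)$.

\subsection{The Gibbs measures}

Let $\phi\in C^1(X\times X)$ be symmetric and satisfy:
\begin{itemize}
\item[(P1)] $\phi\ge0$, both $\phi$ and its gradient are bounded, and there is $R>0$ such that $\phi(x,y)=0$ for $|x-y|>R$;
\item[(P2)] there is $\delta>0$ such that $\inf_{|x-y|\le\delta}\phi(x,y)>0$.
\end{itemize}
We consider the potential $\beta\phi$ with $0<\beta\le1$. The bound on $\beta$ is only a normalization, since $\phi$ may be arbitrarily large. Throughout, $C$ and $c$ are positive constants which depend only on $d$, $\theta$, $\phi$ and $R$. In particular, they do not depend on $\beta$. Put
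$$
U_\eta(x)=\beta\sum_{y\in\tau(\eta),\,y\ne x}s_y\phi(x,y),\qquad
H(\eta)=\frac12\sum_{x\in\tau(\eta)}s_xU_\eta(x),
$$
the latter for $\eta$ of finite mass.

The cubes $\Delta_z=R(z+[0,1)^d)$, $z\in\Z^d$, are called cells. Let $Q_r(z)$ be the union of the cells $\Delta_{z'}$ with $|z'-z|_\infty\le r$. Atoms in $Q_r(z)$ do not interact with atoms outside $Q_{r+1}(z)$. A \emph{domain} is a finite union of cells, and a \emph{box} is a rectangular domain. A \emph{field} on a domain $D$ is a nonnegative Lipschitz function on $D$. Let $\nu_D$ be the law of $\eta_D$ under $\nu$. For a field $h$, define
$$
d\mu_{D,h}(\eta)=\frac1{Z_D(h)}\,e^{-H(\eta)-\la h,\eta\ra}\,d\nu_D(\eta),\qquad \eta\in\K(D),
$$
where $Z_D(h)\in(0,1]$ is the normalizing constant. If $m=\mu_{D,h}$ and $A\subset D$ is a domain, the conditional law of $\eta_A$ given $\eta_{D\setminus A}$ is
$$
m_A=\mu_{A,\;h+U_{\eta_{D\setminus A}}}.
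$$
A probability measure $\mu$ on $\K(X)$ is a Gibbs measure if, for each domain $A$, the conditional law of $\eta_A$ given $\eta_{X\setminus A}$ is $\mu_{A,U_{\eta_{X\setminus A}}}$.

Let $m=\mu_{D,h}$ and $a_\eta=1+h+U_\eta$. The Mecke formula for $\nu_D$ gives the Nguyen--Zessin identity
\begin{equation}\label{NZ}
m\Big(\sum_{x\in\tau(\eta)}F(s_x,x,\eta-s_x\delta_x)\Big)
=\theta\, m\Big(\int_D\int_0^\infty F(s,x,\eta)\,e^{-sa_\eta(x)}\,\frac{ds}s\,dx\Big).
\end{equation}
It also holds for a Gibbs measure, with $D=X$ and $h=0$. Iterating \eqref{NZ} and using $a_\eta\ge1$, we see that the $n$th factorial moment measure of the points $(s_x,x)$ is at most $\sigma^{\otimes n}$. In particular,
\begin{equation}\label{moments}
m(\la g,\eta\ra)\le\theta\int_D\frac{g}{1+h}\,dx\quad(g\ge0),\qquad
m(\eta(A)^n)\le\nu(\eta(A)^n).
\end{equation}

\begin{remark}\label{sign}
Suppose that a bounded continuous potential is negative somewhere. Then it is at most $-\varepsilon<0$ on $A\times A'$ for two disjoint balls $A,A'$. In a domain containing both, consider the measures which have one atom of mass larger than $1$ in each ball and remaining mass at most $1$. Their contribution to the partition function is at least a positive multiple of
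$$
\int_1^\infty\!\!\int_1^\infty e^{\varepsilon st-\mathrm{const}\cdot(s+t)}\,\frac{ds\,dt}{st}=\infty .
$$
So, for the gamma measure and this Hamiltonian, $\phi\ge0$ is necessary. For $\phi\ge0$, conditions (P1) and (P2) are the hypotheses of the main theorem of \cite{CKL}, together with boundedness of the gradient of $\phi$.
\end{remark}

\subsection{Entropy}

For $f\ge0$, let $\Ent_m(f)=m(f\log f)-m(f)\log m(f)$. We denote the relative entropy of two probability measures by $\KL(\rho\,|\,\pi)$, and we put $\Hel(\rho,\pi)^2=\int(\sqrt{d\rho}-\sqrt{d\pi})^2$. We need the following facts. The first three are standard, see \cite[Chap.~5]{BGL}, and the last is in \cite{DLM}.
\begin{itemize}
\item[(E1)] The functional $\Ent_m$ is subadditive. If $m=\bigotimes_km_k$ is a finite or countable product, then $\Ent_m(f)\le\sum_km(\Ent_{m_k}(f))$.
\item[(E2)] (Rothaus' lemma) $\Ent_m(F^2)\le\Ent_m((F-m(F))^2)+2\Var_m(F)$.
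\item[(E3)] For a $\sigma$-algebra $\mathscr G$, $\Ent_m(f)=m(\Ent_{m(\cdot|\mathscr G)}(f))+\Ent_m(m(f|\mathscr G))$. If $\mathscr G$ is generated by a countable partition $\{A_n\}$, the last term is at most $\sum_nm(f\one_{A_n})\log(1/m(A_n))$.
\item[(E4)] If a Markov kernel $\Pi$ satisfies $|\Pi(\zeta,A)-\Pi(\zeta',A)|\le\varepsilon$ for all $\zeta,\zeta',A$, then $\Hel(\rho\Pi,\rho'\Pi)^2\le\varepsilon\Hel(\rho,\rho')^2$ for all $\rho,\rho'$.
\end{itemize}

\section{The results}\label{results}

The main result is the following.

\begin{theorem}\label{main}
Let $d\ge1$ and $\theta>0$, and let $\phi$ satisfy {\rm(P1)} and {\rm(P2)}. For each $\beta\in(0,1]$, the potential $\beta\phi$ has exactly one Gibbs measure $\mu$, and
\begin{equation}\label{mainineq}
\Ent_\mu(F^2)\le C\log(2+1/\beta)\;\mu(\Gamma(F)),\qquad F\in\FC .
\end{equation}
The same inequality, with the same constant, holds for $\mu_{\Lambda,0}$ in every box $\Lambda$.
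\end{theorem}

Let $c_{\mathrm{LS}}(\beta)$ be the smallest constant in \eqref{LSI} on $\FC$. The next proposition shows that the order of the constant in \eqref{mainineq} is sharp, and that the horizontal gradient cannot be dropped.

\begin{proposition}\label{lower}
Under the assumptions of Theorem~\ref{main}:

{\rm(i)} $c_{\mathrm{LS}}(\beta)\ge c\log(1/\beta)-C$, and $c_{\mathrm{LS}}(0)=\infty$;

{\rm(ii)} for each $\beta$, the ratio $\Ent_\mu(F^2)/\mu(\Gv(F))$ is unbounded on $\FC$.
\end{proposition}

By \cite{CKL}, the form $(\E,\FC)$ is closable on $L^2(\mu)$. Let $(T_t)_{t\ge0}$ be the semigroup of its closure. For $d\ge2$, this is the transition semigroup of the diffusion constructed in \cite{CKL}.

\begin{corollary}\label{dyn}
Under the assumptions of Theorem~\ref{main}, let $\lambda=4/c_{\mathrm{LS}}(\beta)>0$.

{\rm(i)} If $p>1$ and $p'=1+(p-1)e^{\lambda t}$, then $\|T_tF\|_{L^{p'}(\mu)}\le\|F\|_{L^p(\mu)}$.

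{\rm(ii)} If $\rho_0=f\mu$ is a probability measure and $\rho_t=(T_tf)\mu$, then
$$
\KL(\rho_t\,|\,\mu)\le e^{-\lambda t}\KL(\rho_0\,|\,\mu).
$$

{\rm(iii)} $\Var_\mu(T_tF)\le e^{-2t}\Var_\mu(F)$ for all $F\in L^2(\mu)$.
\end{corollary}

When the total mass is fixed, no repulsion is needed. Let $B$ be a cube in $\R^d$, and let $\mathscr D$ be the law of $\eta_B/\eta(B)$ under $\nu$. This is the Dirichlet process with parameter $\theta\,dx$ on $B$. For a function $G(p)=g(\la f_1,p\ra,\dots,\la f_N,p\ra)$ of a probability measure $p$, with $g\in C^\infty(\R^N)$ and $f_j\in C^\infty(\overline B)$, put $G'_p=\sum_j(\partial_jg)f_j$.

\begin{theorem}\label{dirichlet}
There is a constant $C_0=C_0(d,\theta,B)$ such that, for all such $G$,
$$
\Ent_{\mathscr D}(G^2)\le C_0\int\Big(\Var_p(G'_p)+\la|\nabla G'_p|^2,p\ra\Big)\,d\mathscr D(p).
$$
\end{theorem}

The first term on the right is the Fleming--Viot form, for which alone the inequality is false \cite{Stannat}. The second term is the Wasserstein form.

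\begin{remark}
The reference measure in \cite{CKL} may have a general L\'evy density. We treat only the gamma measure, whose explicit form is used in Lemmas~\ref{poincare} and~\ref{mixing}. We also make no statement about initial laws which are singular with respect to $\mu$.
\end{remark}

\section{The proofs}\label{proofs}

\subsection{Poincar\'e inequality and spatial mixing}

\begin{lemma}\label{poincare}
Let $m=\mu_{D,h}$. Then
\begin{equation}\label{P}
\Var_m(F)\le m\Big(\sum_{x\in\tau(\eta)}\frac{s_x|\nabla_{s_x}F|^2}{1+h(x)}\Big)\le m(\Gv(F))
\end{equation}
for each of the following functions on $\K(D)$:

{\rm(a)} a function from $\FC$, with the configuration outside $D$ fixed;

{\rm(b)} $F=\la g,\eta\ra$, where $g$ is Lipschitz;

{\rm(c)} $F=m_A(G)$, where $A\subset D$ is a domain and $G$ is a bounded measurable function of $\eta_A$.

\noindent In particular, for Lipschitz $g$,
\begin{equation}\label{linear}
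\Var_m(\la g,\eta\ra)\le\theta\int_D\frac{g^2}{(1+h)^2}\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Split each cell into cubes $I$ of side $\varepsilon=R/n$, with centers $x_I$. Put $t_I=\eta(I)$ and $\eta^\varepsilon=\sum_It_I\delta_{x_I}$. Under $\nu_D$, the $t_I$ are independent gamma variables with shape $\theta\varepsilon^d$. Let $m^\varepsilon$ be the probability measure proportional to $e^{-H(\eta^\varepsilon)-\la h,\eta^\varepsilon\ra}\nu_D$. Under $m^\varepsilon$, the variables $u_I=\log t_I$ have a density proportional to $e^{-\Phi}$, where
$$
\Phi(u)=\sum_I\big((1+h(x_I))e^{u_I}-\theta\varepsilon^du_I\big)+\frac\beta2\sum_{I\ne J}\phi(x_I,x_J)e^{u_I+u_J}.
$$
The last sum is convex because $\phi\ge0$. So the Hessian of $\Phi$ dominates the diagonal matrix with entries $(1+h(x_I))t_I$. The Brascamp--Lieb inequality \cite[Theorem~4.1]{BL} bounds the variance of a function by the mean of $\la(\operatorname{Hess}\Phi)^{-1}\nabla F,\nabla F\ra$. Since $\partial_{u_I}=t_I\partial_{t_I}$, it gives
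\begin{equation}\label{Peps}
\Var_{m^\varepsilon}(F(\eta^\varepsilon))\le m^\varepsilon\Big(\sum_I\frac{t_I\,|\partial_{t_I}F(\eta^\varepsilon)|^2}{1+h(x_I)}\Big).
\end{equation}

Let $\varepsilon\to0$ with $\eta$ fixed. Any two atoms eventually lie in different cubes. Hence $H(\eta^\varepsilon)\to H(\eta)$, and the difference between $t_I$ and the largest mass of an atom in $I$ tends to zero uniformly in $I$. In case (a), the functions $\psi_j$ vanish for small $s$. Therefore $F(\eta^\varepsilon)\to F(\eta)$, and the sum in \eqref{Peps} converges to the sum in \eqref{P}. In case (b) this is clear. In case (c), the field generated on $A$ by $\eta^\varepsilon_{D\setminus A}$ converges uniformly, and
\begin{equation}\label{deriv}
\nabla_{s_y}F=-\Cov_{m_A}\big(G,\la\beta\phi(\cdot,y),\eta_A\ra\big),\qquad y\in\tau(\eta)\setminus A.
\end{equation}
This expression is bounded, and it is continuous in the field uniformly in $y$. As it is also Lipschitz in $y$, the same convergence holds. In all cases, $|F(\eta^\varepsilon)|$ and the sum in \eqref{Peps} are bounded by a multiple of $1+\eta(D)$. Dominated convergence proves \eqref{P}. Formula \eqref{linear} follows from \eqref{P} and \eqref{moments}.
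\end{proof}

Given a domain $D$, a field $h$ and $z\in\Z^d$, we write $Q_r=Q_r(z)$ and
$$
P_r^\zeta=\mu_{D\cap Q_r,\;h+U_\zeta},\qquad\zeta\in\K(D\setminus Q_r).
$$

\begin{lemma}\label{mixing}
There is $q\in(0,1)$, depending only on $d,\theta,\phi$, such that the following holds for all $D,h,z$ and all $\zeta,\zeta'$.

{\rm(i)} If $F$ is a bounded measurable function of $\eta_{D\cap Q_p}$ and $r\ge p+2$, then
$$
|P_r^\zeta(F)-P_r^{\zeta'}(F)|\le Cr^dq^{r-p}\|F\|_\infty .
$$

{\rm(ii)} If $\Delta_z\subset D$ and $F\ge0$ is a function of $\eta_{\Delta_z}$, then $P_2^\zeta(F)\le CP_2^{\zeta'}(F)$.
\end{lemma}

\begin{proof}
(i) Let $m=\mu_{D,h}$. For $r\ge p$, put $G_r=m_{D\cap Q_r}(F)$ and $v_r=\Var_m(G_r)$. We first show that
\begin{equation}\label{decay}
v_r\le q^{2(r-p)}\|F\|_\infty^2,\qquad q^2=\frac b{1+b},\qquad b=\theta\sup_y\int_X\phi(x,y)\,dx .
\end{equation}
Fix $\xi=\eta_{D\setminus Q_{r+1}}$ and let $m'=m_{D\cap Q_{r+1}}$. For $y\in\tau(\xi)$ put $c_y=\nabla_{s_y}G_{r+1}$, and let
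$$
S=\sum_ys_yc_y^2,\qquad g(x)=\beta\sum_ys_yc_y\phi(x,y).
$$
The function $g$ vanishes on $Q_r$. So, by \eqref{deriv},
$$
S=-\Cov_{m'}(F,\la g,\eta\ra)=-\Cov_{m'}(G_r,\la g,\eta\ra).
$$
By the Cauchy--Schwarz inequality, $g(x)^2\le U_\xi(x)\,\beta\sum_ys_yc_y^2\phi(x,y)$. The field of $m'$ is at least $U_\xi$. Hence the factor $U_\xi$ is cancelled by the denominator in \eqref{linear}, and $\Var_{m'}(\la g,\eta\ra)\le bS$. It follows that $S\le b\Var_{m'}(G_r)$. By Lemma~\ref{poincare}(c),
$$
v_{r+1}\le m(S)\le b\,m(\Var_{m'}(G_r))=b(v_r-v_{r+1}).
$$
This proves \eqref{decay}, for every domain and every field.

Now let $r\ge p+2$ and $\xi\in\K(D\setminus Q_{r-1})$. Put $m^t=\mu_{D\cap Q_{r-1},\,h+tU_\xi}$ for $0\le t\le1$. Since $U_\xi$ vanishes on $Q_{r-2}$, formulas \eqref{decay} and \eqref{linear} give
$$
\Big|\frac d{dt}m^t(F)\Big|=\big|\Cov_{m^t}\big(m^t_{D\cap Q_{r-2}}(F),\la U_\xi,\eta\ra\big)\big|
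\le Cq^{r-p}\|F\|_\infty\,\xi(Q_r).
$$
The same bound therefore holds for $|P_{r-1}^\xi(F)-P_{r-1}^0(F)|$. The number $P_r^\zeta(F)$ is the average of $P^\xi_{r-1}(F)$, where $\xi=\eta_{Q_r\setminus Q_{r-1}}$ and $\eta$ has law $P_r^\zeta$. By \eqref{moments}, the mean of $\xi(Q_r)$ is at most $Cr^d$, whatever $\zeta$ is. This proves (i).

(ii) Let $A=(D\cap Q_1)\setminus\Delta_z$, and let $k$ be a field on $A$. Normalizing $e^{-\la k,\eta\ra}\nu_A$ gives a Poisson process with intensity at most $\sigma$, under which $H$ has mean at most $C$. The normalizing constant is $\exp(-\theta\int_A\log(1+k)\,dx)$. By Jensen's inequality,
$$
c\le Z_A(k)\exp\Big(\theta\int_A\log(1+k)\,dx\Big)\le1 .
$$
For $\xi\in\K(D\setminus Q_1)$ we have $1+k+U_\xi\le(1+k)(1+U_\xi)$. Hence
$$
\frac1{\omega(\xi)}\le\frac{Z_A(k+U_\xi)}{Z_A(k)}\le1,\qquad \omega(\xi)=C(1+\xi(Q_2))^{\theta|Q_1|},
$$
uniformly in $k$. The marginal of $P_1^\xi$ on $\K(\Delta_z)$ has a $\nu_{\Delta_z}$-density proportional to $e^{-H(\eta)-\la h,\eta\ra}Z_A(h+U_\eta+U_\xi)$. Consequently,
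$$
\omega(\xi)^{-1}P_1^0(F)\le P_1^\xi(F)\le\omega(\xi)P_1^0(F).
$$
Average this over $\xi=\eta_{Q_2\setminus Q_1}$, with $\eta$ distributed according to $P_2^\zeta$. By \eqref{moments}, the mean of $\omega$ is at most $C$. By Jensen's inequality, the mean of $1/\omega$ is at least $c$. Thus $cP_1^0(F)\le P_2^\zeta(F)\le CP_1^0(F)$ for every $\zeta$.
\end{proof}

\subsection{A defective inequality for the gamma measure}

In this subsection $B$ is a box with sides between $R$ and $5R$, and the constants depend only on $d,\theta,R$. We regard $\eta\in\K(B)$ as the configuration of the points $(s_x,x)$. A bounded measurable function $v$ is called \emph{admissible} if it is $C^1$ in any finite number of these points and $v(\eta+s\delta_x)\to v(\eta)$ as $s\to0$. Put
$$
N(\eta)=\sum_{x\in\tau(\eta)\cap B}\min(s_x,1).
$$

\begin{lemma}\label{free}
Let $M\ge2$ and $\kappa\ge1$. If $v$ is admissible and vanishes when $\eta(B)\ge M$, then
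$$
\Ent_{\nu_B}(v^2)\le C\,\nu_B\Big(\kappa\,\Gv(v)+M^{-2}\Gh(v)+\big(M+e^{-\kappa/2}N^2\big)v^2\Big).
$$
\end{lemma}

\begin{proof}
Let $A_0=(1,\infty)$ and $A_k=(2^{-k},2^{1-k}]$ for $k\ge1$. The atoms with mass in $A_k$ form the $k$th layer. The layers are independent. We denote by $E_k$, $\Var_k$ and $\Ent_k$ the operations which integrate over the $k$th layer only, and by $\Gv_k$, $\Gh_k$ the parts of $\Gv$, $\Gh$ coming from its atoms. The number $n_k$ of these atoms is a Poisson variable with mean in $[c,C]$. Given $n_k$, their masses and positions are independent, and the positions are uniform in $B$. By (E1),
\begin{equation}\label{layers}
\Ent_{\nu_B}(v^2)\le\sum_{k\ge0}\nu_B(\Ent_k(v^2)).
\end{equation}

We begin with a single atom. Its mass has a law $\gamma_k$ proportional to $s^{-1}e^{-s}ds$ on $A_k$, and
\begin{equation}\label{onemass}
\Ent_{\gamma_k}(u^2)\le C\int s\,|u'(s)|^2\,d\gamma_k(s).
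\end{equation}
Indeed, for $k\ge1$ the law of $2^ks$ is comparable to the uniform law on $(1,2]$, uniformly in $k$, and $s^2\le s$. For $k=0$, the variable $r=\sqrt s$ has density proportional to $e^{-r^2-\log r}$ on $(1,\infty)$. As $(r^2+\log r)''\ge1$ there, the Bakry--\'Emery criterion applies.

The uniform law $\gamma$ on $B$ satisfies $\Ent_\gamma(u^2)\le C\gamma(|\nabla u|^2)$. For $0<t<1$, divide $B$ into $\lceil t^{-1/2}\rceil^d$ congruent rectangles and use (E3). This gives
\begin{equation}\label{onepos}
\Ent_\gamma(u^2)\le Ct\,\gamma(|\nabla u|^2)+C\log(2/t)\,\gamma(u^2).
\end{equation}
In the $k$th layer we use \eqref{onepos} with $t=2^kM^{-3}$ if $2^k<M^3$, and the inequality without defect otherwise. The defect per atom is then at most $C\ell_k$, where
$$
\ell_k=\one_{\{2^k<M^3\}}\log M .
$$
The coefficient of $|\nabla_xu|^2$ is at most $C2^kM^{-3}$. If $s_x\in A_k$ and $s_x\le M$, this is at most $CM^{-2}/s_x$.

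Let $u=v-E_kv$. In the $k$th layer, $u$ has the same derivatives as $v$, and these vanish when $\eta(B)>M$. Apply (E3) with the partition given by $n_k$, and then (E1), \eqref{onemass} and \eqref{onepos} conditionally on $n_k$. Since $-\log\nu_B(n_k=n)\le C(1+n)\log(2+n)$, we obtain
\begin{equation}\label{onelayer}
\Ent_k(u^2)\le CE_k\Big(\Gv_k(v)+M^{-2}\Gh_k(v)+(1+n_k)\big(\log(2+n_k)+\ell_k\big)u^2\Big).
\end{equation}

To estimate the last term, put
$$
\mathcal D_k=E_k\int_{A_k\times B}\big(v(\eta+s\delta_x)-v(\eta)\big)^2\,d\sigma(s,x).
$$
The Poincar\'e inequality for Poisson processes \cite[Theorem~18.7]{LP} states that $E_ku^2\le\mathcal D_k$. By the Mecke formula,
$$
E_k(n_ku^2)=E_k\int_{A_k\times B}u(\eta+s\delta_x)^2\,d\sigma\le CE_ku^2+2\mathcal D_k .
$$
Hence
\begin{equation}\label{number}
E_k\big((1+n_k)u^2\big)\le C\mathcal D_k .
\end{equation}
The function $y(s)=v(\eta+s\delta_x)-v(\eta)$ is bounded and $y(0+)=0$. It therefore satisfies the Hardy inequalities $\int_0^1y^2s^{-2}ds\le4\int_0^1y'^2ds$ and $\int_0^\infty y^2e^{-s}ds\le4\int_0^\infty y'^2e^{-s}ds$. Since $2^k\le1+2/s$ on $A_k$, these and the Mecke formula give
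\begin{equation}\label{hardy}
\sum_{k\ge0}2^k\nu_B(\mathcal D_k)\le C\,\nu_B\Big(\int_B\int_0^\infty y'(s)^2e^{-s}\,ds\,dx\Big)\le C\nu_B(\Gv(v)).
\end{equation}

Now write $\log(2+n_k)+\ell_k\le2\kappa2^k+\omega_k$, where
$$
\omega_k=\log(2+n_k)\one_{\{\log(2+n_k)>\kappa2^k\}}+\ell_k\one_{\{\ell_k>\kappa2^k\}}.
$$
We claim that
\begin{equation}\label{omega}
\Omega:=\sum_{k\ge0}(1+n_k)\omega_k\le C\big(M+e^{-\kappa/2}N^2\big).
\end{equation}
Note that $n_k\le2^kN$. If $\log(2+n_k)>\kappa2^k$, then
$$
(1+n_k)\log(2+n_k)\le C(2+n_k)^{3/2}\le C4^k(1+N)^2e^{-\kappa2^k/2}.
$$
The sum of these bounds is at most $Ce^{-\kappa/2}(1+N)^2$. The second part of $\omega_k$ is nonzero only if $2^k<\log M$ and $M>e^\kappa$. Its contribution to $\Omega$ is then at most
$$
C(1+N)\log^2M\le C\big(M+M^{-1/2}(1+N)^2\big)\le C\big(M+e^{-\kappa/2}N^2\big).
$$
This proves \eqref{omega}. In particular, $\nu_B(\Omega)\le CM$.

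By (E2), \eqref{onelayer}, \eqref{number} and the bound $u^2\le2v^2+2E_kv^2$,
$$
\Ent_k(v^2)\le CE_k\Big(\Gv_k(v)+M^{-2}\Gh_k(v)+(1+n_k)\omega_k\,(v^2+E_kv^2)\Big)+C\kappa2^k\mathcal D_k .
$$
Insert this in \eqref{layers}. The terms containing $\omega_k$ add up to $C\nu_B(\Omega v^2)+C\nu_B(\Omega)\nu_B(v^2)$. Now \eqref{hardy} and \eqref{omega} complete the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The proof has four steps. In the first three, $\Lambda$ is a box, $m=\mu_{\Lambda,0}$, and $F\in\FC$. Replacing $F$ by $(F^2+\varepsilon)^{1/2}$, which does not increase $\Gamma(F)$, we may assume that $F$ is bounded away from zero and positive. We put $\kappa=2\log(2+1/\beta)$.

\medskip
{\it Step 1.} We reduce the problem to boxes of bounded size by proving
\begin{equation}\label{step1}
\Ent_m(F^2)\le2\sum_{z:\,\Delta_z\subset\Lambda}m\big(\Ent_{m_{\Lambda\cap Q_2(z)}}(F^2)\big)+Cm(\Gv(F)).
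\end{equation}

We may normalize $F$ so that $\rho=F^2m$ is a probability measure. Order the cells of $\Lambda$. For a cell $\Delta_z$, let $D$ be the union of $\Delta_z$ and all later cells. Fix $\eta_{\Lambda\setminus D}$ and put
$$
m'=m_D,\qquad f=F^2/m'(F^2),\qquad\rho'=fm'.
$$
Let $\alpha$ and $\pi$ be the marginals of $\rho'$ and $m'$ on $\K(\Delta_z)$. By the chain rule for relative entropy,
\begin{equation}\label{chain}
\Ent_m(F^2)=\sum_z\rho\big(\KL(\alpha\,|\,\pi)\big).
\end{equation}

Write $Q_r=Q_r(z)$. For $r\ge2$, let $\rho_r=m'_{D\cap Q_r}(f)\,m'$, and let $\alpha_r$ be its marginal on $\K(\Delta_z)$. Let $\Pi_r(\eta,\cdot)$ be the marginal of $m'_{D\cap Q_r}$ on $\K(\Delta_z)$, regarded as a Markov kernel. Then
$$
\alpha_r=\rho'\Pi_r,\qquad\alpha_{r+1}=\rho_{r+1}\Pi_r,\qquad\pi=m'\Pi_r ,
$$
and $\alpha_r=\pi$ for large $r$.

For any probability measure and any $g\ge0$, we have $\|g-\|g\|_2\|_2^2\le2\Var(g)$. We apply this to $g=\sqrt f$ conditionally on the atoms outside $Q_{r+1}$. Together with Lemma~\ref{poincare}, it gives $\Hel(\rho',\rho_{r+1})^2\le2m'(\Gv_{D\cap Q_{r+1}}(\sqrt f))$. By (E4) and Lemma~\ref{mixing}(i),
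$$
\Hel(\alpha_r,\alpha_{r+1})^2\le Cr^dq^r\,m'\big(\Gv_{D\cap Q_{r+1}}(\sqrt f)\big).
$$
The triangle inequality and the Cauchy--Schwarz inequality now yield
\begin{equation}\label{hel}
\Hel(\alpha_2,\pi)^2\le C\sum_{r\ge2}r^dq^{r/2}\,m'\big(\Gv_{D\cap Q_{r+1}}(\sqrt f)\big).
\end{equation}

By Lemma~\ref{mixing}(ii), the density $p=d\alpha_2/d\pi$ is at most $C$. Hence
$$
\log\alpha_2(p)\le\pi((p-1)^2)\le C\Hel(\alpha_2,\pi)^2 .
$$
Using the entropy inequality $\alpha(\log p)\le\KL(\alpha\,|\,\alpha_2)+\log\alpha_2(p)$, we get
\begin{equation}\label{KLbound}
\KL(\alpha\,|\,\pi)=\KL(\alpha\,|\,\alpha_2)+\alpha(\log p)\le2\KL(\rho'\,|\,\rho_2)+C\Hel(\alpha_2,\pi)^2 .
\end{equation}
Here $\KL(\rho'\,|\,\rho_2)=m'(\Ent_{m_{D\cap Q_2}}(f))$.

Integrating \eqref{KLbound} and \eqref{hel} over $\eta_{\Lambda\setminus D}$ with respect to $\rho$ replaces $m'$ by $m$ and $f$ by $F^2$. By (E3), $m(\Ent_{m_A}(F^2))$ is increasing in $A$, so $D\cap Q_2$ may be replaced by $\Lambda\cap Q_2$. Finally, each atom belongs to $Q_{r+1}(z)$ for at most $(2r+3)^d$ values of $z$. Thus \eqref{chain} implies \eqref{step1}.

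\medskip
{\it Step 2.} Fix $z$, and let $B=\Lambda\cap Q_2(z)$ and $B'=\Lambda\cap Q_3(z)$. For $\eta\in\K(\Lambda)$, put $a(x)=1+U_\eta(x)$ and
$$
W(\eta)=1+\eta(B')+\sum_{x\in\tau(\eta)\cap B}s_xa(x)^2 .
$$
We show that, for every $w\in\FC$ and every fixed $\eta_{\Lambda\setminus B}$,
\begin{equation}\label{step2}
\Ent_{m_B}(w^2)\le C\kappa\,m_B\big(\Gamma_B(w)+Ww^2\big).
\end{equation}

Write $m_B=Z^{-1}e^{-V}\nu_B$, where $V=H(\eta_B)+\la U_{\eta_{\Lambda\setminus B}},\eta_B\ra$ and $Z\le1$. Put $M=2+\eta(B')$. The atoms in $B$ interact only with atoms in $B'$. For $x\in\tau(\eta)\cap B$ we therefore have $\nabla_{s_x}V=U_\eta(x)$ and $|\nabla_xV|\le Cs_xM$. Hence
\begin{equation}\label{Vbounds}
0\le V\le W,\qquad\Gv_B(V)\le W,\qquad\Gh_B(V)\le CM^3,\qquad M\le2W .
\end{equation}
Next, partition $B$ into at most $C$ sets of diameter at most $\delta$. By the Cauchy--Schwarz inequality and (P2),
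\begin{equation}\label{repulsion}
\beta N^2\le C\eta(B)+C\beta\sum_{\substack{x,y\in\tau(\eta)\cap B\\0<|x-y|\le\delta}}s_xs_y
\le C\sum_{x\in\tau(\eta)\cap B}s_xa(x)\le CW .
\end{equation}
This is the only place where (P2) is used.

Let $v=Z^{-1/2}e^{-V/2}w$. Then
\begin{equation}\label{transform}
\Ent_{m_B}(w^2)=\Ent_{\nu_B}(v^2)+m_B\big((V+\log Z)w^2\big)\le\Ent_{\nu_B}(v^2)+m_B(Ww^2).
\end{equation}
Choose smooth functions $\chi_j$, $j\ge1$, supported in $[2^{j-1},2^{j+1}]$, such that $\sum_j\chi_j^2=1$ on $[2,\infty)$ and $|\chi_j'|\le C2^{-j}$. The functions $v_j=\chi_j(M)v$ are admissible, and $\Ent_{\nu_B}(v^2)\le\sum_j\Ent_{\nu_B}(v_j^2)$ by (E1). We apply Lemma~\ref{free} to $v_j$, with $M_j=2^{j+1}$ in the role of $M$. Note that $e^{-\kappa/2}\le\beta$ and that $M_j/4\le M\le M_j$ on the support of $v_j$. Also, $\Gv_B(\chi_j(M))\le C$ and $\Gh_B(\chi_j(M))=0$. By \eqref{Vbounds} and \eqref{repulsion},
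\begin{multline*}
\kappa\Gv_B(v_j)+M_j^{-2}\Gh_B(v_j)+\big(M_j+e^{-\kappa/2}N^2\big)v_j^2\\
\le C\kappa\,Z^{-1}e^{-V}\big(\Gamma_B(w)+Ww^2\big)\one_{\{M_j/4\le M\le M_j\}} .
\end{multline*}
Summing over $j$ and using \eqref{transform}, we obtain \eqref{step2}.

\medskip
{\it Step 3.} We remove the weight $W$ by averaging over the larger box $B'$. Fix $\eta_{\Lambda\setminus B'}$, and let $u\in\FC$. For $A\subset B'$ and $i\in\{0,1\}$, we have
\begin{multline}\label{ibp}
m_{B'}\Big(u^2\sum_{x\in\tau(\eta)\cap A}s_xa(x)^{i+1}\Big)\\
=\theta\,m_{B'}\Big(u^2\int_Aa(x)^i\,dx\Big)+2m_{B'}\Big(\sum_{x\in\tau(\eta)\cap A}s_xa(x)^i\,u\,\nabla_{s_x}u\Big).
\end{multline}
To see this, apply \eqref{NZ} to the left-hand side and use, with $a=a(x)$, the identity
$$
\int_0^\infty ae^{-as}u(\eta+s\delta_x)^2\,ds=u(\eta)^2+\int_0^\infty e^{-as}\,\partial_s\big(u(\eta+s\delta_x)^2\big)\,ds .
$$
Then apply \eqref{NZ} again to the last term. All integrals are finite by \eqref{moments}.

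Since $a\ge1$, we have $2a^i|u\nabla_{s_x}u|\le\frac12a^{i+1}u^2+2|\nabla_{s_x}u|^2$. Taking $i=0$ and $A=B'$ in \eqref{ibp}, we get
$$
m_{B'}\big(\eta(B')u^2\big)\le Cm_{B'}\big(u^2+\Gv_{B'}(u)\big).
$$
Now take $i=1$ and $A=B$, and recall that $a\le C(1+\eta(B'))$ on $B$. Together with the previous bound, this gives $m_{B'}(Wu^2)\le Cm_{B'}(u^2+\Gv_{B'}(u))$. For $u=F-m_{B'}(F)$, Lemma~\ref{poincare} then yields
\begin{equation}\label{weighted}
m(Wu^2)\le Cm(\Gv_{B'}(F)).
\end{equation}

By \eqref{NZ} and \eqref{moments},
$$
m_B\Big(\sum_{x\in\tau(\eta)\cap B}s_xa(x)^2\Big)=\theta\,m_B\Big(\int_Ba\,dx\Big)\le C\big(1+\eta(B'\setminus B)\big).
$$
Hence $m_B(W)\le CW$ pointwise. Let $w=F-m_B(F)=u-m_B(u)$. Then
\begin{equation}\label{ww}
m(Ww^2)\le2m(Wu^2)+2m\big(m_B(W)\,u^2\big)\le Cm(Wu^2).
\end{equation}
We apply (E2), and then \eqref{step2} to $w$ with $\eta_{\Lambda\setminus B}$ fixed. Since $W\ge1$, formulas \eqref{ww} and \eqref{weighted} give
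$$
m\big(\Ent_{m_B}(F^2)\big)\le C\kappa\,m\big(\Gamma_B(F)+Ww^2\big)\le C\kappa\,m(\Gamma_{B'}(F)).
$$
Each atom belongs to $B'$ for at most $7^d$ values of $z$. So \eqref{step1} implies
\begin{equation}\label{finite}
\Ent_{\mu_{\Lambda,0}}(F^2)\le C\kappa\,\mu_{\Lambda,0}(\Gamma(F)),
\end{equation}
with a constant independent of $\Lambda$.

\medskip
{\it Step 4.} It remains to let $\Lambda\uparrow X$. Let $G$ be a bounded measurable function of $\eta_{Q_p(0)}$, and let $r\ge p+2$. If $\Lambda\supset Q_{r+1}(0)$, then $\mu_{\Lambda,0}(G)$ is an average of the numbers $\mu_{Q_r(0),U_\zeta}(G)$ with $\zeta\in\K(Q_{r+1}(0)\setminus Q_r(0))$. The same is true of the integral of $G$ with respect to any Gibbs measure. By Lemma~\ref{mixing}(i), all such averages differ by at most $Cr^dq^{r-p}\|G\|_\infty$.

Hence there is at most one Gibbs measure, and the marginals of $\mu_{\Lambda,0}$ on each bounded set converge in total variation. The limits are consistent and define a probability measure $\mu$ on $\K(X)$. It is a Gibbs measure, because $\phi$ has finite range. For $F\in\FC$, the function $\Gamma(F)$ is local, and its second moments are bounded uniformly in $\Lambda$ by \eqref{moments}. We may therefore pass to the limit in \eqref{finite}, which proves \eqref{mainineq}.\qed

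\subsection{Proofs of Proposition \ref{lower}, Corollary \ref{dyn} and Theorem \ref{dirichlet}}

\begin{proof}[Proof of Proposition \ref{lower}]
We allow $\beta=0$, in which case $\mu=\nu$. Let $0<r\le1$ and $J=[1,2]\times\{|x|\le r\}$. Choose a smooth function $\psi$ with values in $[0,1]$, equal to $1$ on $J$ and supported in $[\frac12,3]\times\{|x|\le2r\}$, such that $|\partial_s\psi|\le C$ and $|\nabla_x\psi|\le C/r$. Let $t\ge1$ be such that $n=t^2r^d$ satisfies $n\ge1$ and $\beta n\le1$. Put
$$
F(\eta)=\prod_{x\in\tau(\eta)}\big(1+t\psi(s_x,x)\big),\qquad\rho=F^2\mu/\mu(F^2).
$$
The factorial moment measures of $\mu$ are dominated by those of $\nu$. Hence
$$
\mu(F^2)\le\exp\int\big((1+t\psi)^2-1\big)\,d\sigma\le e^{Cn},
$$
and the number of points in the support of $\psi$ has all exponential moments. So $F$ is approximated by its smooth truncations, which belong to $\FC$, both in entropy and in the Dirichlet norm.

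The measure $\rho$ satisfies \eqref{NZ} with the additional factor $(1+t\psi(s,x))^2$ on the right. Therefore $\rho(U_\eta(x))\le C\beta(1+n)\le C$ for every $x$. By the same identity and Jensen's inequality, the $\rho$-mean of the number of points in $J$ is at least $cn$. Thus
$$
\frac{\Ent_\mu(F^2)}{\mu(F^2)}=\rho(\log F^2)-\log\mu(F^2)\ge cn\log t-Cn .
$$
Using the identity once more,
$$
\frac{\mu(\Gv(F))}{\mu(F^2)}\le t^2\int s|\partial_s\psi|^2d\sigma\le Cn,\qquad
\frac{\mu(\Gh(F))}{\mu(F^2)}\le t^2\int\frac{|\nabla_x\psi|^2}s\,d\sigma\le\frac{Cn}{r^2}.
$$
For (i), take $r=1$ and $t=\beta^{-1/2}$, or let $t\to\infty$ if $\beta=0$. For (ii), take $t=r^{-d/2}$ and let $r\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dyn}]
By Fatou's lemma, \eqref{LSI} extends from $\FC$ to the domain of the closed form. Statements (i) and (ii) are then Gross' theorem and the standard entropy decay for symmetric Markov semigroups; see \cite{Gross} and \cite[Theorems~5.2.1 and~5.2.3]{BGL}. Passing to the limit in Lemma~\ref{poincare}, as in Step~4, gives $\Var_\mu(F)\le\E(F,F)$. This proves (iii).
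\end{proof}

\begin{proof}[Proof of Theorem \ref{dirichlet}]
Lemma~\ref{free} does not involve $\phi$, so we may take $B$ to be a cell. Under $\nu_B$, the total mass $t=\eta(B)$ and the normalized measure $p=\eta/t$ are independent. Fix a nonzero function $\chi\in C_0^\infty((1,2))$, and put $v(\eta)=\chi(t)G(p)$. This function is admissible, and
$$
\Gv(v)=t\chi'(t)^2G^2+t^{-1}\chi(t)^2\Var_p(G_p'),\qquad
\Gh(v)=t^{-1}\chi(t)^2\la|\nabla G_p'|^2,p\ra .
$$
By independence, $\Ent_{\nu_B}(v^2)\ge\nu_B(\chi(t)^2)\Ent_{\mathscr D}(G^2)$. Apply Lemma~\ref{free} with $M=2$ and $\kappa=1$. Since $N\le2$ on the support of $v$, we get
$$
\Ent_{\mathscr D}(G^2)\le C\int\Big(\Var_p(G'_p)+\la|\nabla G'_p|^2,p\ra+G^2\Big)\,d\mathscr D(p).
$$
Now replace $G$ by $G-\mathscr D(G)$. The theorem follows from (E2) and Stannat's Poincar\'e inequality $\Var_{\mathscr D}(G)\le C\int\Var_p(G_p')\,d\mathscr D(p)$, see \cite{Stannat}.
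\end{proof}

\end{document}
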